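\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fhilb}{\mathbf{FHilb}}
\newcommand{\whiteobs}{\mathcal{O}_{\circ}}
\newcommand{\grayobs}{\mathcal{O}_{\bullet}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\title{The Strength of Mermin Non-locality\\ in Generalised Compositional Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper measures how non-local a pair of \emph{strongly complementary}
observables is. Coecke, Duncan, Kissinger and Wang \cite{CDKW,CDKW12} showed that
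in a generalised compositional theory (GCT) such a pair gives a group $K$ of
outcomes inside a group $\Phi$ of phases, and that measurements on a GHZ state
obey a parity law in $K$. For qubits they derived Mermin's contradiction
\cite{Mermin} from this law. Two questions follow.

(i) \emph{When} is there a contradiction? Following the comparison of toy
theories in \cite{CES}, Gogioso and Zeng \cite{GZ15,GZ} found the criterion: some
system of equations with constants in $K$ must be solvable in $\Phi$ but not in
$K$. The number of parties in their argument depends on the system. Within
quantum theory, three-party contradictions for qudits are also known
\cite{Ryu,Lawrence}.

(ii) \emph{How strong} is the contradiction? That is, how often can a local
hidden variable model obey the parity law? With three parties and cyclic $K$ it
can do so with constant probability \cite{BBBLL}. For $n$ parallel copies of
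Mermin's qubit experiment, Braverman, Khot and Minzer \cite{BKM} proved the upper
bound $2^{-n/1028+O(1)}$, and Zong \cite{Zong} recently proved a lower bound of
order $(\sqrt3/2)^n/\sqrt n$. Exponential decay is now known for the powers of
any fixed game of value less than $1$ \cite{BM,Mittal}, at a rate which depends
on the game.

We answer the second question for all pairs $K\le\Phi$ at once, up to an absolute
constant in the exponent. To each pair we attach an integer $r$, its \emph{Mermin
rank}. If $r=0$ the parity law has a local model. Otherwise three parties suffice
for a contradiction, and the classical success probability $\omega$ in the
hardest three-party test satisfies
\[
 \frac{(3/4)^r}{187\sqrt r}\;\le\;\omega\;\le\;\min\{7/9,\;2^{-r/13}\}.
\]
The constants do not depend on the theory, the dimension, or the orders of the
group elements, and the pair need not be a power of a smaller one. In quantum
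theory we say more. The bound for $n$ copies of Mermin's experiment improves to
$2^{-n/6}$, and the infimum of $\omega$ over all pairs of rank $r$ is
$(\sqrt3/2)^r$ up to a factor $O(\sqrt r)$.

\section{Phase Groups and Mermin Tests}

\subsection{GHZ correlations}

We take the following from \cite{CDKW}. Let $(\whiteobs,\grayobs)$ be strongly
complementary observables in a GCT, where $\grayobs$ has finitely many classical
points. The phases of $\whiteobs$ form an abelian group $\Phi$, and each
$\alpha\in\Phi$ acts by a unitary $\Lambda(\alpha)$. After rescaling, the
classical points of $\grayobs$ form a finite subgroup $K\le\Phi$. In $\fhilb$,
the theory of finite-dimensional Hilbert spaces, $\Phi$ is a torus and every
finite abelian group occurs as $K$. We assume that distinct classical points are
orthogonal, so that they are exclusive outcomes.

Let $n$ parties share the GHZ state of $\whiteobs$, which is the spider with $n$
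outputs. Party $i$ applies a phase $\alpha_i$ and measures $\grayobs$. By the
spider law, the outcomes $k_1,\dots,k_n\in K$ have amplitude
\[
 \Big(\bigotimes_i k_i^\dagger\circ\Lambda(\alpha_i)\Big)\circ \mathrm{GHZ}_n
 =\Big(\sum_i k_i\Big)^{\dagger}\circ\Big(\sum_i\alpha_i\Big),
\]
where the sums are taken in $\Phi$. Call the settings \emph{admissible} if
$\sum_i\alpha_i\in K$. For admissible settings the amplitude vanishes unless
\begin{equation}\label{eq:parity}
 k_1+\dots+k_n=\alpha_1+\dots+\alpha_n ,
\end{equation}
and it is the same for all solutions. We call \eqref{eq:parity} the \emph{parity
law}, and the uniform distributions on its solutions the \emph{Mermin
correlations}. From here on only the pair $K\le\Phi$ matters.

\begin{definition}
A \emph{test} is a finitely supported probability distribution on admissible
triples. A \emph{hidden state} is a triple of functions $f_1,f_2,f_3:\Phi\to K$.
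It \emph{passes} on a triple if the outcomes $k_i=f_i(\alpha_i)$ satisfy
\eqref{eq:parity}. The \emph{classical value} of a test is the largest
probability with which a hidden state passes. We write $\omega(\Phi,K)$ for the
infimum of the classical values of all tests.
\end{definition}

The theory itself passes every test with certainty. A local hidden variable (LHV)
model is a random hidden state, so it passes with probability at most the
classical value.

\begin{remark}
Two parties can always obey \eqref{eq:parity} locally. They fix a representative
$s(\alpha)$ of each coset $\alpha+K$ and answer $\alpha_1-s(\alpha_1)$ and
$\alpha_2+s(-\alpha_2)$. Upper bounds for three parties extend to any larger
number, by giving the extra parties the setting $0$.
\end{remark}

\subsection{The Mermin rank}

The \emph{rank} of a finite abelian group is its least number of generators. For
$\kappa\in K$, the equation $qz=\kappa$ is solvable in $\Phi$ when
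$\kappa\in q\Phi$, and in $K$ when $\kappa\in qK$. We count the independent
equations which are solvable in $\Phi$ only.

\begin{definition}
The \emph{Mermin rank} of $K\le\Phi$ is
\[
 r(\Phi,K)=\max_q\ \rank\big((K\cap q\Phi)/qK\big),
\]
where $q$ ranges over the prime powers.
\end{definition}

Thus $r=0$ exactly when $K$ is a \emph{pure} subgroup, that is,
$K\cap m\Phi=mK$ for every $m\geq1$. Prime powers suffice here by the Chinese
remainder theorem. We will use the classical fact that a finite pure subgroup of
an abelian group is a direct summand \cite[\S27]{Fuchs}.

\begin{example}
For a stabiliser qubit the pair is $2\Z_4\le\Z_4$, which has $r=1$. For Spekkens'
toy bit it is $\Z_2\le\Z_2\times\Z_2$, which has $r=0$. In $\fhilb$ the phase
group is divisible, so $r=\rank K$.
\end{example}

\begin{example}\label{ex:deep}
Let $p$ be prime, let $\Phi=\Z_{p^3}\times\Z_p$, and let $K$ be generated by
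$(p,1)$. Then $K\cap p\Phi=pK$, while $K\cap p^2\Phi=pK\ne0=p^2K$. So $r=1$, but
no prime value of $q$ detects this.
\end{example}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let a strongly complementary pair in a GCT have Mermin rank $r$.
\begin{enumerate}
\item If $r=0$, its Mermin correlations have an LHV model for every number of
parties.
\item If $r\ge1$, then
\[
 \frac{(3/4)^r}{187\sqrt r}\;\le\;\omega(\Phi,K)\;\le\;\min\{7/9,\;2^{-r/13}\}.
\]
\end{enumerate}
\end{theorem}

The first part is the local half of the criterion of \cite{GZ15,GZ}, and is
immediate. Take a projection $\rho:\Phi\to K$ onto the summand $K$, share
uniformly random $\lambda_i\in K$ with sum zero, and answer
$\rho(\alpha_i)+\lambda_i$. Section~\ref{sec:upper} proves the upper bounds in
the second part, and Section~\ref{sec:lower} proves the lower bound.

\section{Non-locality with Three Parties}\label{sec:upper}

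\subsection{Hidden states as transversals}\label{sec:test}

Fix a prime power $q=p^j$ such that $(K\cap q\Phi)/qK$ has rank $r\ge1$. In this
section $q$ need not attain the maximum. An abelian $p$-group of rank $r$
contains $\Z_p^r$. So there are phases $z_1,\dots,z_r$ such that the elements
$\kappa_a=qz_a$ lie in $K$, and their classes form a basis of a copy of $\Z_p^r$
in $\bar K=K/qK$. For $x\in\Z^r$ write $x\cdot z=\sum_a x_az_a$, and define
$x\cdot\kappa$ likewise.

\begin{definition}\label{def:carry}
In the \emph{carry test}, vectors $x_1,x_2,x_3\in\{0,\dots,q-1\}^r$ are chosen
uniformly subject to $x_1+x_2+x_3\equiv0\pmod q$. Party $i$ receives the setting
$x_i\cdot z$.
\end{definition}

If $x_1+x_2+x_3=qm$, the settings sum to $m\cdot\kappa\in K$, so they are
admissible. For $2\Z_4^n\le\Z_4^n$, with $q=2$ and the standard generators $z_a$,
this test is the $n$-fold parallel repetition of the GHZ game.

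Define the finite abelian group
\[
 G=(\Z^r\oplus\bar K)\big/\big\langle(qe_a,-\kappa_a):1\le a\le r\big\rangle .
\]
It contains $\bar K$, and the quotient map is $\pi:G\to Q=\Z_q^r$. Put $N=|Q|$.
Since $q\bar K=0$, multiplication by $q$ sends $(x,k)$ to
$x\cdot\kappa\in\bar K$. Hence
\begin{equation}\label{eq:G}
 qG\subseteq\bar K,\qquad pqG=0,\qquad
 qg\text{ determines }\pi(g)\bmod p\quad(g\in G).
\end{equation}
A \emph{transversal} is a subset of $G$ which $\pi$ maps bijectively onto $Q$.
For transversals $A_1,A_2,A_3$, let $T$ be the number of triples in
$A_1\times A_2\times A_3$ with sum zero. The next lemma extends a reformulation
used for qubits in \cite{BKM}.

\begin{lemma}\label{lem:trans}
The classical value of the carry test is at most the maximum of $T/N^2$ over all
triples of transversals.
\end{lemma}

\begin{proof}
Given a hidden state, let $A_i$ consist of the elements $(x,-f_i(x\cdot z))$ for
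$x\in\{0,\dots,q-1\}^r$. If $x_1+x_2+x_3=qm$, the three corresponding elements
sum to the class of $m\cdot\kappa-\sum_if_i(x_i\cdot z)$ in $\bar K$. This is
zero whenever the hidden state passes.
\end{proof}

\subsection{A universal gap}

For a single transversal, the threshold $7/9$ appears in the work of Diaconis,
Shao and Soundararajan on carries \cite{DSS}. To allow three different
transversals we adapt the majority argument of linearity testing \cite{BLR}.

\begin{proposition}\label{prop:gap}
Any three transversals satisfy $T\le\frac79N^2$.
\end{proposition}

\begin{proof}
Suppose not. Let $s_i(x)$ be the element of $A_i$ above $x\in Q$. Fix $t\in Q$,
and let $\mu_{i,t}$ be the law of $s_i(x+t)-s_i(x)$ for uniform $x$.

Take a uniform triple $(x,y,w)$ in $Q$ with sum zero. The triple $(x+t,y-t,w)$ is
also uniform, so with probability greater than $5/9$ both lift to triples with
sum zero. In that event $s_1(x+t)-s_1(x)=s_2(y)-s_2(y-t)$. Since $x$ and $y$ are
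independent,
\[
 \sum_g\mu_{1,t}(g)\mu_{2,t}(g)>5/9 .
\]
Let $s(t)$ maximise $\mu_{1,t}$, and put $u=\mu_{1,t}(s(t))$ and
$v=\mu_{2,t}(s(t))$. Then $u>5/9$ and $uv+(1-u)(1-v)>5/9$. The latter says that
$(2u-1)(2v-1)>1/9$. Both factors are positive, so their mean exceeds $1/3$, and
therefore $(1-u)+(1-v)<2/3$.

Add this inequality for $t$, $t'$ and $t+t'$. For some $i\in\{1,2\}$, the three
probabilities $1-\mu_{i,\cdot}(s(\cdot))$ have sum less than $1$. So there is an
$x$ for which
\begin{gather*}
 s_i(x+t)-s_i(x)=s(t),\qquad s_i(x+t+t')-s_i(x+t)=s(t'),\\
 s_i(x+t+t')-s_i(x)=s(t+t').
\end{gather*}
Thus $s:Q\to G$ is a homomorphism with $\pi s=\mathrm{id}$, and so $qs(e_1)=0$.
But every $g$ above $e_1$ has $qg=\kappa_1\neq0$ in $\bar K$.
\end{proof}

\begin{example}
The constant is attained by $3\Z_9\le\Z_9$. The parties share uniform
$t_i\in\Z_9$ with sum zero, and choose $k_i\in3\Z_9$ so that
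$\alpha_i+t_i-k_i\in\{-1,0,1\}$. Nine triples of remainders are possible, all
equally likely, and seven of them sum to zero.
\end{example}

\subsection{Entropy and dilation}

We write $H$ for Shannon entropy, and take logarithms to base $2$. Submodularity
says that if $U$ is a function of $S$ and also a function of $S'$, then
\begin{equation}\label{eq:sub}
 H(U)+H(S,S')\le H(S)+H(S').
\end{equation}
For independent $U,V,W$ in a finite abelian group and $a\in\Z$, we also have
\begin{align}
 H(U+V+W)-H(V+W)&\le H(U+V)-H(V),\label{eq:kv}\\
 H(aU+aV)-H(aV)&\le H(U+V)-H(V).\label{eq:dp}
\end{align}
Both are instances of data processing, since $H(U+V)-H(V)=I(U;U+V)$.

For a random variable $V$ with an independent copy $V'$, put
\[
 \Delta_V(a)=H(V+aV')-H(V).
\]
The first lemma is of a standard kind in the study of sums of dilates
\cite{Bukh,GMT}.

\begin{lemma}\label{lem:dilate}
For all integers $a,b$,
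\[
 \Delta_V(a+b)\le\Delta_V(a)+\Delta_V(1)+\Delta_V(-b),\qquad
 \Delta_V(ab)\le\Delta_V(a)+\Delta_V(-b).
\]
\end{lemma}

\begin{proof}
Let $V''$ be a third independent copy, and let $S=(V,V')$. Apply \eqref{eq:sub}
with $S'=(V+aV'+V'',\,V''-bV')$ to get
\[
 H(V+(a+b)V')+H(V'')\le H(V+aV'+V'')+H(V''-bV').
\]
By \eqref{eq:kv}, the first term on the right is at most
$H(V)+\Delta_V(a)+\Delta_V(1)$. This proves the first claim. Now take
$S'=(V+aV'',\,aV''-abV')$ instead, which gives
\[
 H(V+abV')+H(aV'')\le H(V+aV'')+H(aV''-abV').
\]
The second claim follows from \eqref{eq:dp}.
\end{proof}

Used on $\Delta_V(p^j)$, Lemma~\ref{lem:dilate} would lose a factor $j$ in the
final exponent. The next lemma removes this loss. It is what makes the bound
uniform over pairs like that of Example~\ref{ex:deep}.

\begin{lemma}\label{lem:descent}
If $V$ takes values in a finite abelian group annihilated by $p^{j+1}$, where
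$j\ge1$, then $\Delta_V(p^j)\le\Delta_V(p)$.
\end{lemma}

\begin{proof}
Take independent copies $V_0,\dots,V_j$, and put
\[
 R=pV_1+p^2V_2+\dots+p^jV_j,\qquad S=V_0+R .
\]
Since $p^{j+1}V_j=0$, the variable $pS$ has the same law as $R$. By
\eqref{eq:kv},
\[
 H(S\mid pS)=H(V_0+R)-H(R)\le H(V_0+pV_1)-H(pV_1).
\]
On the other hand, $pS$ is a function of $pV_0,V_1,\dots,V_{j-1}$. Conditioning
on these gives
\[
 H(S\mid pS)\ge H(V_0+p^jV_j\mid pV_0)=H(V_0+p^jV_j)-H(pV_0),
\]
where the equality holds because $p(V_0+p^jV_j)=pV_0$. Compare the two displays.
\end{proof}

\subsection{Deriving the exponential bound}

\begin{proposition}\label{prop:exp}
Any three transversals satisfy $T\le2^{-r/13}N^2$. If $q=2$, then
$T\le2^{-r/6}N^2$.
\end{proposition}

\begin{proof}
We may assume $T>0$. Write $T=2^{-\delta}N^2$, so that $\delta\ge0$. Let
$(X,Y,Z)$ be uniform on the $T$ triples. Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be
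copies of $(X,Y)$ which are conditionally independent given $Z$. Since
$H(Z)\le\log N$,
\begin{equation}\label{eq:h}
\begin{aligned}
 h&:=H(X\mid Z)\ge\log N-\delta,\\
 J&:=H(X_1,Y_1,X_2,Y_2)=\log T+h\ge3\log N-2\delta .
\end{aligned}
\end{equation}
Consider the two differences
\[
 D=X_1-X_2=Y_2-Y_1,\qquad E=X_1-Y_2=X_2-Y_1=X_1+X_2+Z .
\]
Each is a function of two of the four variables, and also of the other two. So
\eqref{eq:sub} gives
\begin{equation}\label{eq:DE}
 H(D),\,H(E)\le4\log N-J\le\log N+2\delta .
\end{equation}

\emph{The case $q=2$.} We have $D+E=2X_1+Z$, whose image in $Q$ is $\pi(Z)$. As
$Z$ lies in a transversal, $(D,E)$ determines $Z$, and hence $2X_1$. By
\eqref{eq:G} it determines $\pi(X_1)$, and so $X_1$. The other three variables
are then determined too. Therefore $J\le H(D)+H(E)$, and \eqref{eq:h} and
\eqref{eq:DE} give $6\delta\ge\log N=r$.

\emph{The general case.} Put $\Delta(a)=H(X_1+aX_2\mid Z)-h$. This is the average
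of $\Delta_V(a)$ over the conditional laws $V$ of $X$ given $Z$. It therefore
obeys the inequalities of Lemmas~\ref{lem:dilate} and~\ref{lem:descent}.

The variable $X_1+qX_2$ has image $\pi(X_1)$ in $Q$, so it determines both $X_1$
and $qX_2$. Hence $\Delta(q)=H(qX\mid Z)$. By \eqref{eq:G}, each value of $qX$
leaves at most $N/p^r$ possibilities for $X$. With Lemma~\ref{lem:descent} we
obtain
\begin{equation}\label{eq:low}
 \Delta(p)\ge\Delta(q)\ge h-\log(N/p^r)\ge r\log p-\delta .
\end{equation}

For an upper bound, put $M(a)=\max\{\Delta(a),\Delta(-a)\}$. We have
$\Delta(-1)=H(D\mid Z)-h$ and $\Delta(1)=H(E\mid Z)-h$, so $M(1)\le3\delta$ by
\eqref{eq:h} and \eqref{eq:DE}. Lemma~\ref{lem:dilate} now gives, in turn,
\[
 M(a\pm1)\le M(a)+6\delta,\qquad M(2)\le9\delta,\qquad M(2a)\le M(a)+9\delta .
\]
We claim that
\begin{equation}\label{eq:up}
 M(a)\le(13\log a-1)\,\delta\qquad(a\ge2).
\end{equation}
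For $a=2,3,5,7$ these rules give the bounds
$9\delta,15\delta,24\delta,30\delta$, which suffice. For even $a\ge4$ the claim
follows by induction from $a/2$. An odd $a\ge9$ has the form $4b\pm1$ with
$b\ge2$ and $a/b\ge11/3$. Then $M(a)\le M(b)+24\delta$, and the induction
continues because $13\log(11/3)>24$.

Taking $a=p$ in \eqref{eq:up} and comparing with \eqref{eq:low} gives
$r\log p\le13\,\delta\log p$.
\end{proof}

Together with Lemma~\ref{lem:trans}, Propositions~\ref{prop:gap}
and~\ref{prop:exp} prove the upper bounds in Theorem~\ref{thm:main}.

\begin{remark}
For $q=2$ the bound reads $T\le N^{11/6}$. This is the exponent in the
sum--difference inequality of Katz and Tao \cite{KT}, and the proof of that case
is an entropy form of their argument. It applies because $X-Y$ determines the
whole triple. A link between the GHZ game and the sum--difference problem also
appears in \cite{Zong}, where one construction gives lower bounds for both.
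\end{remark}

\section{Local Hidden Variable Models}\label{sec:lower}

\subsection{Rounding phases to outcomes}

The next model extends Zong's rate for qubits \cite{Zong} to every outcome group
and every phase group, with a slightly worse constant factor. For cyclic outcome
groups, compare the angle games of \cite{BBBLL}.

\begin{proposition}\label{prop:round}
If $K$ is generated by $m\ge1$ elements, there is an LHV model which passes on
every admissible triple with probability at least $(\sqrt3/2)^m/(132\sqrt m)$.
\end{proposition}

\begin{proof}
Write $K=\Z^m/\mathcal L_0$. The torus $\R^m/\mathcal L_0$ is divisible, so the
inclusion of $K$ extends to a homomorphism $\psi:\Phi\to\R^m/\mathcal L_0$. Let
$\Omega\subset\R^m$ be a measurable set whose points are distinct modulo $\Z^m$,
and put
\[
 \tau(\Omega)=\vol\{(x,y):x,\,y,\,-x-y\in\Omega\}.
\]
The parties share uniform $t_1,t_2,t_3\in\R^m/\mathcal L_0$ with sum zero. Party
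$i$ answers with the unique $k_i\in K$ for which $\psi(\alpha_i)+t_i-k_i$ lies in
the image of $\Omega$, or with $0$ if there is none.

Modulo $\Z^m$, the points $\psi(\alpha_i)+t_i$ form a uniform triple with sum
zero. With probability $\tau(\Omega)$ they have representatives in $\Omega$ which
sum to zero in $\R^m$. In that event $\psi(\sum\alpha_i-\sum k_i)=0$. Since
$\psi$ is injective on $K$, the model passes.

It remains to choose $\Omega$. For $m=1$, the interval $[-\frac12,\frac12)$ gives
$\tau=3/4$. For $m\ge2$ we use Siegel's mean value theorem \cite{Siegel}: a
random lattice $\mathcal L$ of covolume $1$ has on average $\vol S$ non-zero
points in a measurable set $S$. Let $B$ be the centred ball of volume $2/9$, and
put
\[
 \Omega_{\mathcal L}=\{x\in B:(x+\mathcal L)\cap B=\{x\}\}.
\]
Each point of $B$ is omitted with probability at most $2/9$. So some
$\mathcal L$ has $\tau(\Omega_{\mathcal L})\ge\tau(B)/3$. A volume-preserving
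linear map takes $\mathcal L$ to $\Z^m$ and leaves $\tau$ unchanged.

Let $v_m$ be the volume of the unit ball in $\R^m$. Two unit balls with centres
at distance $1$ share a double cone of volume $v_{m-1}(\sqrt3/2)^{m-1}/m$, and
closer balls have a larger intersection. Also
\[
 \frac{v_m}{v_{m-1}}=\int_{-\pi/2}^{\pi/2}\cos^m\theta\,d\theta
 \le\int_\R e^{-m\theta^2/2}\,d\theta=\sqrt{2\pi/m}.
\]
Hence
\[
 \frac{\tau(B)}3\ge\frac13\Big(\frac29\Big)^2\frac{(\sqrt3/2)^{m-1}}{\sqrt{2\pi m}}
 \ge\frac{(\sqrt3/2)^m}{132\sqrt m}.\qedhere
\]
\end{proof}

\subsection{Reducing the outcome group}

The rank of $K$ may be much larger than the Mermin rank, and different values of
$q$ may give different obstructions. Nevertheless, one small subgroup accounts
for all of them.

\begin{lemma}\label{lem:small}
If $K\le\Phi$ has Mermin rank $r\ge1$, there is a subgroup $L\le K$ of rank at
most $2r$ such that $K/L$ is a direct summand of $\Phi/L$.
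\end{lemma}

\begin{proof}
Fix a prime $p$ and put $K_i=K\cap p^i\Phi$. Then
$pK_i\subseteq K_{i+1}\subseteq K_i$, and $K_i/p^iK$ has rank at most $r$. We
construct subgroups $\Z^{2r}=U_0\supseteq U_1\supseteq\cdots$ with
$pU_i\subseteq U_{i+1}$, and homomorphisms $\varphi_j:U_0\to K$, such that
\begin{equation}\label{eq:inv}
 \varphi_j(U_i)+p^iK=K_i\qquad(0\le i\le j).
\end{equation}
Begin with $\varphi_0=0$, and suppose that stage $j$ is complete.

The group $U_j$ is free of rank $2r$ and maps onto $K_j/p^jK$. By the Smith
normal form it has a basis $b_1,\dots,b_r,u_1,\dots,u_r$ with every
$\varphi_j(u_a)\in p^jK$. Let $\kappa_1,\dots,\kappa_r$ generate $K_{j+1}$ modulo
$p^{j+1}K$. They lie in $K_j$, so we can write
\[
 \kappa_a=\varphi_j(v_a+u_a)+p^jw_a,\qquad
 v_a\in\langle b_1,\dots,b_r\rangle,\quad w_a\in K .
\]
Define $g:U_j\to K$ by $g(b_a)=0$ and $g(u_a)=w_a$. Since $p^jU_0\subseteq U_j$,
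we may put
\[
 \varphi_{j+1}(x)=\varphi_j(x)+g(p^jx),\qquad
 U_{j+1}=pU_j+\langle v_a+u_a:1\le a\le r\rangle .
\]
For $x\in U_i$ with $i\le j$ we have $g(p^jx)=p^ig(p^{j-i}x)\in p^iK$. So the
earlier instances of \eqref{eq:inv} hold for $\varphi_{j+1}$. The new instance
holds because $\varphi_{j+1}(v_a+u_a)=\kappa_a$ and
$\varphi_{j+1}(pU_j)\subseteq pK_j\subseteq K_{j+1}$.

Stop when $p^jK=p^{j+1}K$, and let $L_p$ be the $p$-primary part of
$\varphi_j(U_0)$. Elements of $K$ of order prime to $p$ lie in every $p^iK$, so
$K_i\subseteq L_p+p^iK$ for $i\le j$. The same holds for $i>j$, since then
$K_i\subseteq K_j$ and $p^iK=p^jK$.

The group $L=\bigoplus_pL_p$ has rank at most $2r$, and
$K\cap q\Phi\subseteq L+qK$ for every prime power $q$. If $k\in K$ equals $qz+l$
with $z\in\Phi$ and $l\in L$, then $k-l\in K\cap q\Phi$, so $k\in L+qK$. Thus
$K/L$ is pure in $\Phi/L$, and hence a summand.
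\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\Gamma\le\Phi$ be the preimage of a complement of $K/L$. Then
$\Gamma+K=\Phi$ and $\Gamma\cap K=L$. Each party writes its setting as
$\alpha_i=\gamma_i+k_i'$, with $\gamma_i\in\Gamma$ and $k_i'\in K$. If the
$\alpha_i$ are admissible, then $\sum\gamma_i\in\Gamma\cap K=L$. The parties run
the model of Proposition~\ref{prop:round} for $L\le\Gamma$ on the $\gamma_i$,
with $m=2r$, and add $k_i'$ to their answers. They pass with probability at least
$(3/4)^r/(132\sqrt{2r})\ge(3/4)^r/(187\sqrt r)$.
\end{proof}

\section{Example: the Strongest Tests in Quantum Mechanics}\label{sec:qm}

In $\fhilb$ a strongly complementary pair is classified by $K$, so we write
$\omega(K)$ for $\omega(\Phi,K)$.

\begin{theorem}\label{thm:qm}
Let $K$ be a finite abelian group of rank $r\ge1$.
\begin{enumerate}
\item $(\sqrt3/2)^r/(132\sqrt r)\le\omega(K)\le2^{-r/13}$.
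\item $\omega(K)\le|K/2K|^{-1/6}$. Moreover, the $n$-fold repeated GHZ game has
classical value at most $2^{-n/6}$.
\item For every prime $p$,
$\ \limsup_{k\to\infty}\omega(\Z_{p^k}^r)\le(\sqrt3/2)^r$.
\end{enumerate}
\end{theorem}

The first two parts follow from Lemma~\ref{lem:trans} and
Propositions~\ref{prop:exp} and~\ref{prop:round}. The third shows that the lower
bound is optimal up to the factor $132\sqrt r$. We prove it by first allowing
outcomes in $\Z^r$.

\begin{example}
The groups $\Z_{2^n}$ and $\Z_2^n$ give strongly complementary pairs on the same
Hilbert space, with the same GHZ state. The first has $\omega\ge3/4$, by the case
$m=1$ in the proof of Proposition~\ref{prop:round}. The second has
$\omega\le2^{-n/6}$.
\end{example}

\subsection{Integer outcomes}

Shao \cite{Shao} bounded the probability of no carry for a single set of digits
in $\Z^r$, asymptotically, by its value for a Euclidean ball. The next lemma is a
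Fourier variant of his result, which will handle three different sets. Its proof
combines the sampling argument of Croot and Sisask \cite{CS} with a decomposition
in the manner of Green and Sisask \cite{GS}.

Write $e(t)=e^{2\pi it}$. For finite $F\subset\Z^r$ and $\theta\in(\R/\Z)^r$, let
$\widehat F(\theta)=\sum_{x\in F}e(x\cdot\theta)$. Put
\[
 \mathcal E(F,F')=\int|\widehat F|^2|\widehat{F'}|^2=\sum_t|F\cap(t-F')|^2,
 \qquad c=(\sqrt3/2)^r .
\]
We use three known results.
\begin{itemize}
\item Beckner's inequality \cite{Beckner}: on $\R^r$,
$\|\hat f\|_3^3\le c\,\|f\|_{3/2}^3$. By Minkowski's inequality and the ordinary
Hausdorff--Young inequality, the same holds on $\R^r\times R$ for any finite
abelian group $R$.
\item The Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV}: if $|S|\le N$ and
$\mathcal E(S,S)\ge\varepsilon N^3$, then some $F\subseteq S$ has
$|F|\ge\beta N$ and $|F+F|\le CN$, where $\beta,C>0$ depend only on
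$\varepsilon$.
\item Ruzsa's triangle inequality \cite[\S2.3]{TV}, in the form
$|I|\,|F+F'|\le|F+I|\,|F'-I|$.
\end{itemize}

\begin{lemma}\label{lem:integer}
Fix $r$. Let $A\subset\Z^r$ be a complete set of residues modulo $q$, and put
$N=q^r$. Then $\|\widehat A\|_3^3\le(c+o(1))N^2$ as $q\to\infty$, uniformly in
$A$.
\end{lemma}

\begin{proof}
\emph{Step 1: sets of small doubling.} Fix $\beta,C>0$. We show that if
$F\subseteq A$ has $|F|\ge\beta N$ and $|F+F|\le CN$, then
\begin{equation}\label{eq:piece}
 \|\widehat F\|_3^3\le(c+o(1))|F|^2 .
\end{equation}
Put $g=\widehat F/|F|$, and let $\lambda$ be the probability measure
$|\widehat F|^2d\theta/|F|$. Then $\|\widehat F\|_3^3=|F|^2\int|g|\,d\lambda$.

Fix an integer $s\ge1$. For uniform $y\in F^s$, the mean square distance in
$L^2(\lambda)$ from $\frac1s\sum_ie(y_i\cdot\theta)$ to $g$ is at most $1/s$. So
at least half of the tuples $y$ are \emph{good}, meaning that this distance is at
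most $\sqrt{2/s}$. Send each pair $(y,t)$, with $y$ good and $t\in F$, to
$(y_1+t,\dots,y_s+t)\in(F+F)^s$. Some point has at least
$\beta^{s+1}N/(2C^s)$ preimages. Their values of $t$ are distinct, and any two of
them satisfy
\[
 \|e(t\cdot\theta)g-e(t'\cdot\theta)g\|_{L^2(\lambda)}\le\sqrt{8/s}.
\]
The integer points of an affine hyperplane occupy at most $q^{r-1}$ classes
modulo $q$. So for large $q$ these values of $t$ do not lie in a hyperplane.
Among their differences are linearly independent $u_1,\dots,u_r$, and
\begin{equation}\label{eq:periods}
 \int|g|\,|1-e(u_i\cdot\theta)|\,d\lambda\le\sqrt{8/s}\qquad(1\le i\le r).
\end{equation}

Let $U$ be the matrix with columns $u_i$, and put $R=\Z^r/U\Z^r$. Embed $\Z^r$ in
$\R^r\times R$ by $\iota(x)=(U^{-1}x,\,x+U\Z^r)$. The set
$\iota(F)+([0,1)^r\times\{0\})$ is a disjoint union of $|F|$ unit cubes. Let $f$
be its indicator function.

A character $(\xi,\chi)$ of $\R^r\times R$ restricts along $\iota$ to a character
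$\theta$ of $\Z^r$, with $u_i\cdot\theta\equiv\xi_i\pmod1$. Restriction is a
measure-preserving bijection from $[-\frac12,\frac12)^r\times\widehat R$ to
$(\R/\Z)^r$, where $\widehat R$ has total mass $1$. On this domain,
\[
 |\hat f(\xi,\chi)|=|\widehat F(\theta)|\prod_i\frac{\sin\pi\xi_i}{\pi\xi_i},
 \qquad
 \frac{\sin\pi\xi_i}{\pi\xi_i}\ge\cos\pi\xi_i\ge1-\tfrac12|1-e(\xi_i)| .
\]
Beckner's inequality therefore gives
\[
 c\ge\int|g|\Big(1-\tfrac32\sum_i|1-e(u_i\cdot\theta)|\Big)d\lambda .
\]
By \eqref{eq:periods}, $\int|g|\,d\lambda\le c+\frac32r\sqrt{8/s}$ for large $q$.
As $s$ was arbitrary, \eqref{eq:piece} follows.

\emph{Step 2: decomposition.} Suppose that $\|\widehat A\|_3^3/N^2$ exceeds $c$
by a fixed amount along a sequence with $q\to\infty$. Fix $\varepsilon>0$.
Repeated use of the Balog--Szemer\'edi--Gowers theorem partitions $A$ into a set
$S$ with $\mathcal E(S,S)<\varepsilon N^3$ and a bounded number of sets $F_i$ as
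in Step~1. Pass to a subsequence on which their number is constant and every
$\mathcal E(F_i,F_j)/N^3$ converges.

Suppose that one of these limits, with $i\ne j$, is positive. Then for some $t$
the set $I=F_i\cap(t-F_j)$ has size at least a fixed multiple of $N$. Ruzsa's
inequality gives
\[
 |I|\,|F_i+F_j|\le|F_i+F_i|\,|F_j+F_j| .
\]
So $F_i\cup F_j$ again satisfies the hypotheses of Step~1, with a larger $C$.
Merge the two sets and pass to a further subsequence. After finitely many mergers
we have $\mathcal E(F_i,F_j)=o(N^3)$ whenever $i\ne j$.

By Cauchy--Schwarz and Parseval,
\[
 \int|\widehat{F_i}\widehat{F_j}\widehat{F_l}|\le\sqrt{N\,\mathcal E(F_i,F_j)}=o(N^2)
 \quad(i\ne j),\qquad \|\widehat S\|_3^3\le\sqrt\varepsilon\,N^2 .
\]
Expanding the cube and using \eqref{eq:piece} gives
$\|\sum_i\widehat{F_i}\|_3^3\le(c+o(1))N^2$. Hence
\[
 \|\widehat A\|_3\le(c^{1/3}+\varepsilon^{1/6}+o(1))N^{2/3},
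\]
which is a contradiction for small $\varepsilon$.
\end{proof}

\subsection{Returning to finite dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:qm}, part 3]
Fix $\varepsilon>0$ and a large power $q$ of $p$. For each triple
$x_1,x_2,x_3\in\{0,\dots,q-1\}^r$ with sum divisible by $q$, consider the
equation
\begin{equation}\label{eq:system}
 y_1(x_1)+y_2(x_2)+y_3(x_3)=(x_1+x_2+x_3)/q
\end{equation}
in unknowns $y_i(x)\in\Z^r$. An assignment gives three complete sets of residues
$A_i=\{x-qy_i(x)\}$, and it satisfies exactly
$\int\widehat{A_1}\widehat{A_2}\widehat{A_3}$ of the $N^2$ equations. By
H\"older's inequality and Lemma~\ref{lem:integer}, we can choose $q$ so that this
number is always at most $(c+\varepsilon)N^2$.

Write any subsystem of \eqref{eq:system} as $By=m$, with $B$ an integer matrix.
The assignment $y_i(x)=x$ solves $By=qm$. So the class of $m$ in the finitely
generated group $\operatorname{coker}B$ has order a power of $p$. If this class
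is non-zero, it is not divisible by $p^k$ once $k$ is large. There are finitely
many subsystems. Hence, for all large $k$, a subsystem which is solvable modulo
$p^k$ is solvable over $\Z$.

Now let $K=\Z_{p^k}^r$. Since the phase group is divisible, there are phases
$z_a$ such that the $qz_a$ are the standard generators of $K$. Form the test of
Definition~\ref{def:carry} with these phases. Its passing conditions are the
equations \eqref{eq:system} modulo $p^k$. So its classical value is at most
$c+\varepsilon$ for all large $k$.
\end{proof}

\section{Summary and Further Reading}

The three-party Mermin non-locality of a strongly complementary pair is governed
by one integer, which counts the independent ways in which outcomes are more
divisible among phases than among outcomes.
\begin{itemize}
\item If this integer $r$ is zero, the Mermin correlations are local for any
number of parties.
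\item Otherwise a three-party test has classical value at most $7/9$, and this
constant is optimal.
\item In every theory, $\log(1/\omega)$ lies between two absolute positive
multiples of $r$.
\item In quantum theory, the hardest tests of rank $r$ have classical value
$(\sqrt3/2)^{r}$, up to a factor $O(\sqrt r)$.
\end{itemize}

We have not found the exact exponent for the powers of a fixed pair. For qubits,
Theorem~\ref{thm:qm} and \cite{Zong} place the asymptotic value per copy between
$\sqrt3/2\approx0.866$ and $2^{-1/6}\approx0.891$. The third part of
Theorem~\ref{thm:qm} does not close this gap, since the dimension it needs for
each factor depends on $r$. We do not claim that the constant $1/13$ is optimal.

The asymptotic value of the two-party CHSH game is known exactly
\cite{Ambainis}. The relation of Mermin arguments to All-vs-Nothing arguments and
to secret sharing is developed in \cite{GZ}, and \cite{DSS} introduces the
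combinatorics of carries.

\end{document}
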